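\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\s}{{[\sigma]}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
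\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A Galois action on the Brauer characters of every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell and Ruhstorfer constructed, for each $m$ separately, a fake $m$th Galois action on the irreducible Brauer characters of the universal covering group of a finite simple group. We prove that fake Galois actions exist for every finite group, with respect to every overgroup, and that they can be assembled into an action of the Galois group. This action extends complex conjugation, is the usual one on $\ell$-solvable groups, and respects Clifford theory over all normal subgroups at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime and let $\mG=\Gal(\Q^{\mathrm{ab}}/\Q)$. The group $\mG$ permutes the ordinary irreducible characters of a finite group $G$, but in general it does not permute the set $\IBr(G)$ of irreducible $\ell$-Brauer characters. For $\ell=7$, the group $\SL_2(7)$ has only one irreducible Brauer character of degree $2$, and this character is irrational. Sp\"ath and Vallejo Rodr\'iguez \cite{SV} met this difficulty when they reduced Navarro's conjecture on Brauer characters and coprime action to simple groups. As a substitute they introduced \emph{fake $m$th Galois actions}. These are equivariant permutations of the irreducible Brauer characters which raise factor sets and central characters to the $m$th power (Definition~\ref{def:fake}).

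Navarro, Sp\"ath and Tiep \cite{NST} constructed such permutations for the covering groups of simple groups with cyclic outer automorphism group, and for groups of Lie type in characteristic $\ell$. Farrell and Ruhstorfer treated the remaining simple groups.

\begin{theorem*}[{\cite[Theorem A]{FR}}]
If $X$ is the universal covering group of a non-abelian simple group and $m$ is coprime to $|X|$, then $\IBr(X)$ admits a fake $m$th Galois action with respect to $X\lhd X\rtimes\Aut(X)$.
\end{theorem*}

This result enters the work of Feng and Sp\"ath \cite{FS} on Navarro's conjecture, which Feng and Wu \cite{FW} have recently proved for $\ell>3$. It leaves open whether fake Galois actions exist for arbitrary finite groups, and whether the permutations for different $m$ can be made to form a group action. We answer both questions. In fact a single choice can be made for all finite groups, in such a way that different groups are compatible with each other.

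\begin{theoremA}
There are actions $\chi\mapsto\chi^\s$ of $\mG$ on the sets $\IBr(G)$, for all finite groups $G$, such that the following hold whenever $\sigma\in\mG$, $\chi\in\IBr(G)$, $N\lhd G$ and $\theta\in\IBr(N)$.
\begin{enumerate}
\item The actions commute with inflation along surjective homomorphisms, and in particular with automorphisms. The action on $\IBr(G)$ factors through $\Gal(\Q_{|G|}/\Q)$.
\item If $\sigma$ is complex conjugation, or if $G$ is $\ell$-solvable, then $\chi^\s$ is the Galois conjugate $\chi^\sigma$.
\item The character $\chi$ lies over $\theta$ if and only if $\chi^\s$ lies over $\theta^\s$, and it extends $\theta$ if and only if $\chi^\s$ extends $\theta^\s$.
\item If $\psi\in\IBr(G_\theta\mid\theta)$, then $(\psi^G)^\s=(\psi^\s)^G$. If $\chi$ extends $\theta$ and $\beta\in\IBr(G/N)$, then $(\beta\chi)^\s=\beta^\s\chi^\s$.
\end{enumerate}
\end{theoremA}

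As a consequence, the theorem of Farrell and Ruhstorfer holds with no hypothesis on the group.

\begin{theoremB}
Let $N$ be any finite group. There is an action $m\mapsto f_m$ of $(\Z/|N|\Z)^\times$ on $\IBr(N)$, in which $f_{-1}$ is complex conjugation, with the following property. For every positive integer $m$ coprime to $|N|$ and every finite group $G$ with $N\lhd G$, the map $f_m$ is a fake $m$th Galois action on $\IBr(N)$ with respect to $N\lhd G$.
\end{theoremB}

One cannot ask in addition that degrees be preserved. For $\ell=11$, the only simple modules of $\SL_5(11)$ of dimension $5$ are the natural module and its dual, and neither lies over the square of the natural central character. We do not know whether the actions in Theorem A can be chosen to respect blocks, or so that $\ell$ acts as the Frobenius twist.

The proof uses the classification of finite simple groups. We need more about simple groups than is proved in \cite{FR,NST}, so we treat them afresh, but we borrow several ideas. The use of complex conjugation when the factor sets have order dividing $4$ or $6$ comes from \cite{NST,FR}. From \cite{FR} we also take the use of unitriangular basic sets in type A, and the realisation of diagonal automorphisms by means of the Lang map. Basic sets which are not known to be unitriangular are exploited through Conlon's theorem in \cite{FW} and the work cited there, and Lemma~\ref{lem:count} refines that method. Our treatment of wreath products follows the usual pattern of reduction theorems such as \cite{SV}.

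In Section~\ref{sec:prelim} we formulate the property required of simple groups and give criteria for it. We verify it for type A and for the defining characteristic in Section~\ref{sec:A}, for the other groups of Lie type in Section~\ref{sec:other}, and for the remaining covering groups in Section~\ref{sec:exc}. Section~\ref{sec:general} passes to arbitrary groups. The main point there is that the construction does not depend on the normal subgroup used to decompose a module. Theorems A and B are deduced in Section~\ref{sec:proof}.

\section{Notation, definitions and preliminary results}\label{sec:prelim}

\subsection{Notation}
Our notation for characters is that of \cite{N}, and $\chi^\circ$ is the restriction of $\chi$ to the $\ell$-regular elements. Let $\F=\overline{\F}_\ell$. We identify $\mu=\F^\times$ with the group of complex roots of unity of order prime to $\ell$, and put $\mu_e=\{\zeta\in\mu\mid\zeta^e=1\}$. Thus $\mG$ acts on $\mu$. We identify $\mG$ with $\hat\Z^\times$, so that $-1$ is complex conjugation, and write $\mG_e=\{\sigma\in\mG\mid\sigma\equiv1 \bmod e\}$. Note that $\mG=\mG_e\times\{\pm1\}$ for $e\in\{4,6\}$. The lattice $\Z\IBr(G)$ is $\mG$-stable, since it is spanned by the $\chi^\circ$ with $\chi\in\Irr(G)$.

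\subsection{Fake Galois actions}

\begin{definition}[{\cite{SV}, see \cite[Section 2]{FR}}]\label{def:fake}
Let $N\lhd G$ and let $m$ be a positive integer coprime to $|N|$. A \emph{fake $m$th Galois action} on $\IBr(N)$ with respect to $N\lhd G$ is a $G$-equivariant permutation $f_m$ of $\IBr(N)$ such that, for each $\theta$, there are projective representations $\mP$ and $\mP'$ of $G_\theta$ associated to $\theta$ and $f_m(\theta)$ with the following property. The values of the factor set of $\mP$ and the scalars $\mP(c)$, $c\in\mathrm{C}_G(N)$, are roots of unity of order prime to $m$, and their $m$th powers are the corresponding values and scalars for $\mP'$.
\end{definition}

\subsection{Results from group theory}
The first lemma is a form of a result of Alperin and Kuo \cite{AK}.

\begin{lemma}\label{lem:exp}
If $H$ is a finite group and $Z\le\rZ(H)\cap[H,H]$, then $\exp(H)$ divides $|H:Z|$.
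\end{lemma}

\begin{proof}
Let $x\in H$ and $D=\langle x\rangle Z$. The transfer $H\to D$ is trivial on $Z$ and maps $z\in Z$ to $z^{|H:D|}$. Apply this to $z=x^{|D:Z|}$.
\end{proof}

\begin{lemma}\label{lem:coh}
Let a finite group $O$ act on $\mu$ through a homomorphism $O\to\{\pm1\}$.
\begin{enumerate}
\item If a Sylow $r$-subgroup of $O$ is the direct product of a cyclic and an elementary abelian group, then $r$ annihilates the $r$-part of $H^2(O,\mu)$. If it is cyclic and $r$ is odd, then this $r$-part is trivial.
\item If $O\le S_4\times C_2\times C$ with $C$ cyclic, then the exponent of $H^2(O,\mu)$ divides $4$ or $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $O$ is an $r$-group. If it acts trivially, then $H^2(O,\mu)$ is the group of alternating bicharacters of $O$, and the claims follow. Otherwise $r=2$ and a central element inverts $\mu$. It acts on $H^2(O,\mu)$ both trivially and by inversion.

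(b) By (a), the odd part is annihilated by $3$. Let $J$ be the projection of $O$ to $S_4$. If $J$ is a $2$-group, then the odd part is trivial. Moreover $O\cap(V_4\times C_2\times C)$ has index at most $2$ in $O$, so the exponent divides $4$ by (a) and corestriction. If $3$ divides $|J|$ and $J\ne S_4$, then (a) applies with $r=2$.

If $J=S_4$, then $[O,O]=A_4$ and $O=A_4\rtimes O_1$, where $O_1$ is the preimage of $\langle(1,2)\rangle$. The square of a class of $2$-power order is trivial on $A_4$ and on $O_1$. As $A_4$ has no quotient of order $2$, this square is inflated from $O/A_4\cong O_1$. Hence it is trivial.
\end{proof}

\subsection{Results from ordinary and projective character theory}
Until the end of Section~\ref{sec:exc}, $S$ is a non-abelian simple group with universal covering group $X$. By Lemma~\ref{lem:exp}, $\exp(X)$ divides $|S|$. We put $A=\Aut(S)=\Aut(X)$, regard $S$ as a subgroup of $A$, and let $\Gamma=A\times\{\pm1\}$. For $Q\le\Gamma$ we write $Q^+=Q\cap A$.

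\begin{definition}
Let $\{\pm1\}\le\mH\le\mG$. An \emph{$\mH$-system} consists of a finite $(A\times\mH)$-set on which $S$ acts trivially, a central extension $E_\omega$ of $A_\omega$ by $\mu$ for each point $\omega$, and an action of $A\times\mH$ on $\bigsqcup_\omega E_\omega$, such that
\begin{itemize}
\item $(a,\sigma)$ maps $E_\omega$ isomorphically onto $E_{(a,\sigma)\omega}$, inducing $\sigma$ on $\mu$ and conjugation by $a$ on $A_\omega$;
\item each $a\in A_\omega$ acts on $E_\omega$ as conjugation by its preimages.
\end{itemize}
A $\mG$-system is \emph{admissible} if each $a\in A_\omega$, of order $t$ modulo $S$ say, has a preimage $g\in E_\omega$ which is fixed by $\mG_{t|S|}$ and satisfies $g^{t|S|}=1$. A $\{\pm1\}$-system is \emph{good} if it extends to an admissible $\mG$-system.
\end{definition}

Let $\Omega=\IBr(X)\setminus\{1\}$. For $\theta\in\Omega$ choose a representation $\rho_\theta$ affording $\theta$, and let $E_\theta$ be the normaliser of $\rho_\theta(X)$ in $\GL_{\theta(1)}(\F)$. If $\theta'=(a,\pm1)\theta$, there is a unique isomorphism $E_\theta\to E_{\theta'}$ which sends $\rho_\theta(x)$ to $\rho_{\theta'}(a(x))$ and is conjugation by a matrix, preceded by inverse transposition if the sign is $-1$. This makes $\Omega$ a $\{\pm1\}$-system. Our aim is to show that it is good. For this we may partition $\Omega$ into $\Gamma$-stable subsets and treat them separately.

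The non-trivial ordinary characters $\chi\in\Irr(X)$ form a $\mG$-system. Choose $\rho_\chi$ over $\overline\Q$, take the group of matrices of finite order normalising $\rho_\chi(X)$, and let $E_\chi$ be its quotient by the scalars of $\ell$-power order. A matrix $g$ in this group is determined by the function $x\mapsto\operatorname{tr}(\rho_\chi(x)g)$, which takes values in $\Q^{\mathrm{ab}}$. Hence Galois conjugation of matrices defines an action of $\mG$, in which $-1$ acts by inverse transposition. This system is admissible. Indeed, $a$ has a preimage $g$ with $g^t\in\rho_\chi(X)$, and then the exponent of $\langle\rho_\chi(X),g\rangle$ divides $t|S|$.

Let $\omega$ be a point of a system and $S\le Q\le\Gamma_\omega$. The \emph{class} $\xi_Q(\omega)$ is the isomorphism class of the preimage of $Q^+$ in $E_\omega$, as an extension of $Q^+$ by $\mu$ with an action of $Q$. Composing the embedding of $\mu$ with $\sigma^{-1}$ turns a class $\xi$ into a class $\xi^\sigma$. In a $\mG$-system we have $\xi_Q(\sigma\omega)=\xi_Q(\omega)^\sigma$.

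The $\Gamma$-orbit of $\omega$ is determined, as a $\{\pm1\}$-system, by $\Gamma_\omega$ and $\xi_{\Gamma_\omega}(\omega)$. Consequently:
\begin{itemize}
\item[$(*)$] Two $\{\pm1\}$-systems are isomorphic if, for all $Q$ and $\xi$, they have equally many $Q$-fixed points of class $\xi$.
\end{itemize}
To see this, take $Q$ maximal among the subgroups having a fixed point. Points of the same class on $Q$ then have isomorphic orbits. Remove one such orbit from each system and use induction.

For $\theta\in\Omega$, adjoin inverse transposition to $\GL_{\theta(1)}(\F)$. The normaliser of $\rho_\theta(X)$ in this larger group is an extension of $\Gamma_\theta$ by $\mu$, and we write $\eps_\theta\in H^2(\Gamma_\theta,\mu)$ for its cohomology class. We define $\eps_\chi$ for ordinary characters in the same way. An extension of $Q$ by $\mu$ is inflated from $Q/Q^+$ exactly when it has a $Q$-equivariant splitting over $Q^+$. So knowing $\xi_Q(\theta)$ is the same as knowing $\eps_\theta|_Q$ up to a factor inflated from $Q/Q^+$. In particular, $\xi_S(\theta)$ carries the same information as the central character of $\theta$.

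\begin{lemma}\label{lem:bounded}
Let $\theta\in\Omega$, let $e\ge3$ divide $|S|$, and suppose that $\eps_\theta^e$ is inflated from $\Gamma_\theta/A_\theta$. Then the disjoint union of the orbits with stabiliser $\Gamma_\theta$ and class $\xi_{\Gamma_\theta}(\theta)^\sigma$, for $\sigma$ in a transversal of $\pm\mG_e$ in $\mG$, is good. In particular, the orbit of $\theta$ is good if $e\in\{4,6\}$.
\end{lemma}

\begin{proof}
By hypothesis $E_\theta$ has a $\Gamma_\theta$-stable subgroup $E^0$ with $\mu E^0=E_\theta$ and $\mu\cap E^0=\mu_e$. It contains the perfect group $\rho_\theta(X)$. Let $\sigma\in\mG_e$ fix $\theta$ and act on $E_\theta$ by $\zeta g\mapsto\zeta^\sigma g$, for $\zeta\in\mu$ and $g\in E^0$. This commutes with $\Gamma_\theta$, so it makes the orbit of $\theta$ a $\pm\mG_e$-system. Inducing from $\pm\mG_e$ to $\mG$ gives a $\mG$-system with the stated orbits. It is admissible: if $g\in E^0$ maps to an element of order $t$ modulo $S$, then $g^t\in\mu_e\rho_\theta(X)$.
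\end{proof}

\begin{lemma}\label{lem:mult}
Let $\chi$ be a non-trivial irreducible ordinary or Brauer character of $X$, let $\sigma\in\mG$, and let $d$ be the coefficient of $\theta\in\Omega$ in $(\chi^\sigma)^\circ$. Let $S\le Q\le\Gamma_\chi\cap\Gamma_\theta$. Then $\xi_Q(\theta)=\xi_Q(\chi)^\sigma$ in each of the following cases:
\begin{enumerate}
\item $\chi$ is ordinary and $d=1$;
\item $\ell$ and $d$ are odd and $Q/S$ is a $2$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the finite group of matrices of determinant $1$ which normalise $\rho_\chi(X)$ and induce an element of $Q^+$, and let $\varphi$ be its natural character. The group $Q$ acts on $H$. We let it act on class functions of $H$, with elements outside $Q^+$ also conjugating the values. Then $Q^+$ acts trivially and $\varphi$ is $Q$-fixed.

Write $(\varphi^\sigma)^\circ=\sum_{\psi\in\IBr(H)}d_\psi\psi$, and let $e_\psi$ be the multiplicity of $\theta$ in the pullback of $\psi$ to $X$. Then $d=\sum d_\psi e_\psi$. We claim that some $Q$-fixed $\psi$ has $d_\psi\ne0$ and $e_\psi=1$. In case (a) all terms are non-negative, so exactly one is non-zero. In case (b) some $Q$-fixed $\psi$ has $d_\psi e_\psi$ odd, as $|Q:Q^+|\le2$. Since $e_\psi$ is the degree of an irreducible projective representation of $Q^+/S$, it is a power of $2$, and the claim follows.

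A representation affording $\psi$ gives a homomorphism $R:H\to E_\theta$ over $Q^+$ which sends a scalar $\zeta$ to the $\ell'$-part of $\zeta^\sigma$. A $Q$-conjugate of $R$ has the form $\lambda R$ with $\lambda$ linear, and it also affords $\psi$. Hence $\lambda=1$ by Gallagher's theorem \cite[Corollary 8.20]{N}. So $R$ is $Q$-equivariant, and together with $\sigma:\mu\to\mu$ it defines the required isomorphism.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\ell$ be odd and $\sigma\in\mG$. Let $\mB$ be a $\Gamma$-stable subset of $\Irr(X)\setminus\{1\}$ or of $\Omega$, and suppose that the $(\chi^\sigma)^\circ$, $\chi\in\mB$, form a basis of $\Z\Omega'$ for some $\Omega'\subseteq\Omega$. Let $S\le Q\le\Gamma$, where $Q/S$ is the direct product of a $2$-group and a cyclic group of odd order. Then the number of $Q$-fixed points of any class $\xi$ in $\mB$ equals the number of $Q$-fixed points of class $\xi^\sigma$ in $\Omega'$.
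\end{lemma}

\begin{proof}
Let $P/S$ be the Sylow $2$-subgroup of $Q/S$. We may assume that $\xi$ comes from $H^2(Q,\mu)$. Such classes are determined by their restrictions to $P$. Indeed, two elements of $H^2(Q,\mu)$ which agree on $S$ differ by an element inflated from $Q/S$, and $H^2(Q/S,\mu)$ restricts injectively to $P/S$ by Lemma~\ref{lem:coh}(a).

The matrix expressing the $(\chi^\sigma)^\circ$ in terms of $\Omega'$ is $Q$-invariant and invertible over $\Z$. Its submatrix on the $P$-fixed rows and columns is invertible modulo $2$: non-trivial $P$-orbits have even length, so the corresponding submatrix of the inverse is an inverse modulo $2$. By Lemma~\ref{lem:mult}(b), the $(\chi,\theta)$ entry of this submatrix is even unless $\xi_P(\theta)=\xi_P(\chi)^\sigma$.

Thus the $P$-fixed points of class $\xi|_P$ in $\mB$ and those of class $\xi^\sigma|_P$ in $\Omega'$ span isomorphic permutation modules for $Q/P$ over $\F_2$. As $Q/P$ is cyclic of odd order, comparing Brauer characters shows that it has equally many fixed points on the two sets.
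\end{proof}

\subsection{Finite groups of Lie type}
In Sections~\ref{sec:A} and \ref{sec:other} we assume that $S=\bG^F/\rZ(\bG^F)$, where $\bG$ is a simple simply connected algebraic group in characteristic $p$, $F$ is a Steinberg endomorphism, and $\bG^F$ is perfect. The kernel of $X\to\bG^F$ is the exceptional part of the Schur multiplier. We write $\Omega_c=\IBr(\bG^F)\setminus\{1\}$, which is a $\Gamma$-stable subset of $\Omega$.

\section{Groups of type A and groups in defining characteristic}\label{sec:A}

\begin{proposition}\label{prop:A}
If $\bG$ is of type $\mathrm{A}$ and $\ell\ne p$, then $\Omega_c$ is good.
\end{proposition}

\begin{proof}
We use the basic set of Kleshchev--Tiep and Denoncin, and recall its construction in order to see that it is Galois stable. Let $G=\bG^F=\SL_n(\epsilon q)$ and $\tilde G=\GL_n(\epsilon q)$, where $\epsilon=-1$ indicates the unitary groups. We need three known facts; see \cite[Section 3]{Fe} for a summary.
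\begin{enumerate}[label=(\roman*)]
\item The characters $\chi_\lambda\in\Irr(\tilde G)$ are labelled by the partition-valued functions $\lambda$ on $\overline\F_p^\times$ with $\lambda(x^{\epsilon q})=\lambda(x)$ and $\sum_x|\lambda(x)|=n$. We transpose the usual labels, so that the Steinberg character has $\lambda(1)=(n)$. Each $\chi_\lambda$ has the form $\pm R_{\mathrm{C}(s)}^{\tilde G}(\hat s\psi)$ with $\psi$ unipotent. Linear characters of $\tilde G/G$ act on labels through translation by $(q-\epsilon)$th roots of unity.
\item The characters $\varphi_\kappa\in\IBr(\tilde G)$ are labelled by those functions $\kappa$ which are supported on $\ell'$-elements. We have $\chi_\kappa^\circ=\varphi_\kappa+\text{lower terms}$, where $\kappa'$ is lower than $\kappa$ if $\kappa'\ne\kappa$ and $\kappa(y)$ dominates $\kappa'(y)$ for all $y$ \cite{Di,Ge1}.
\item Let $c(\kappa)$ be the largest power of $\ell$ dividing $q-\epsilon$ and all parts of all $\kappa(y)$. Let $c'(\kappa)$ be the number of translations of $\ell'$-order in (i) which fix $\kappa$. Then $(\varphi_\kappa)_G$ has $c(\kappa)c'(\kappa)$ irreducible constituents (\cite[Theorem 1.1]{KT} and \cite[Propositions 3.5, 4.2 and 4.9]{Den}).
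\end{enumerate}
The expression of $\chi_\lambda$ as a rational combination of Deligne--Lusztig characters shows that field, graph and Galois automorphisms act on labels through automorphisms of the group $\overline\F_p^\times$.

Given $\kappa$, put $c=c(\kappa)$. For $y$ of $\ell'$-order and $u^c=1$, let $\kappa^\sharp(yu)$ be obtained by dividing all parts of $\kappa(y)$ by $c$, and let $\kappa^\sharp$ be empty elsewhere. Lusztig induction is transitive and commutes with $\chi\mapsto\chi^\circ$. On unipotent characters, induction from $(\GL_{m/c})^c$ to $\GL_m$ is given up to signs by the Littlewood--Richardson rule, for linear and unitary groups alike. In the $c$th power of the Schur function of $\kappa(y)/c$, the partition $\kappa(y)$ occurs once and dominates all others. Hence
\[\chi_{\kappa^\sharp}^\circ=\varphi_\kappa+\text{lower terms}.\]

No lower label is a translate of $\kappa$, so every constituent $\theta$ of $(\varphi_\kappa)_G$ occurs exactly once in $(\chi^\circ_{\kappa^\sharp})_G$. At least $c(\kappa)c'(\kappa)$ translations fix $\kappa^\sharp$, so $(\chi_{\kappa^\sharp})_G$ has at least this many constituents. They are conjugate under $\tilde G$. By (iii), each of them therefore contains exactly one such $\theta$.

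Let $\mB$ be the set of all constituents of all $(\chi_{\kappa^\sharp})_G$. Since $\kappa$ and $\kappa^\sharp$ determine each other up to translation, we have obtained a bijection $\mB\to\IBr(G)$, $\chi\mapsto\theta$, with $d_{\chi\theta}=1$. The operation $\sharp$ commutes with automorphisms of $\overline\F_p^\times$. So $\mB$ is $(A\times\mG)$-stable and the bijection is $\Gamma$-equivariant. By Lemma~\ref{lem:mult}(a), $\Omega_c$ is isomorphic to the good system $\mB\setminus\{1\}$.
\end{proof}

\begin{proposition}\label{prop:def}
If $\ell=p$, then $\Omega_c$ is good.
\end{proposition}

\begin{proof}
Let $G=\bG^F$ and let $B$ be a Borel subgroup of $G$. By the theorem of Curtis and Richen \cite{Cu}, a simple $\F G$-module $V$ has a unique $B$-stable line, whose stabiliser $P\ge B$ acts on it by some $\lambda:P\to\mu$. The map $V\mapsto(P,\lambda)$ induces a bijection from the simple modules to the $G$-classes of pairs consisting of a parabolic subgroup and a homomorphism from it to $\mu$.

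Let $\theta$ correspond to $(P,\lambda)$. For $a\in A_{(P,\lambda)}$, let $s_P(a)\in E_\theta$ be the preimage of $a$ acting trivially on the line. By the Frattini argument, $(\zeta,x,a)\mapsto\zeta\rho_\theta(x)s_P(a)$ is a surjection $\mu\times(G\rtimes A_{(P,\lambda)})\to E_\theta$. Its kernel is
\[\{(\lambda(x)^{-1},x,\ad(x)^{-1})\mid x\in P\}.\]
Let $\sigma\theta$ correspond to $(P,\lambda^\sigma)$. Then $(\zeta,x,a)\mapsto(\zeta^\sigma,x,a)$ induces an isomorphism $E_\theta\to E_{\sigma\theta}$, which is unchanged if $(P,\lambda)$ is replaced by a conjugate. This defines an action of $\mG_4$ which commutes with $A$.

It also commutes with duality. Let $B^-$ be opposite to $B$. By highest weight theory, the $B^-$-stable line of $V^*$ pairs non-trivially with the $B$-stable line of $V$. Its stabiliser is the opposite parabolic subgroup $P^-$, and $B\cap B^-$ acts on it by $\lambda^{-1}$. So the two operations commute on $\Omega_c$. If $a\in A_\theta$ normalises $B$ and $B^-$, then duality sends $s_P(a)$ to $s_{P^-}(a)$. These elements generate $E_\theta$ together with $\mu\rho_\theta(G)$, so the operations commute on $E_\theta$.

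We thus obtain a system for $\mG=\mG_4\times\{\pm1\}$. The group $\mG_{|S|}$ fixes $\lambda$ and each $g=\rho_\theta(x)s_P(a)$. If $a^t$ is inner, then $g^t\in\lambda(P)\rho_\theta(G)$, so $g^{t|S|}=1$. Hence the system is admissible.
\end{proof}

\section{The remaining groups of Lie type}\label{sec:other}

For $\theta\in\Omega$ we write $\nu$ for its central character, $z$ for the order of $\nu$, and $O=\Gamma_\theta/S\le\Out(S)\times\{\pm1\}$. The class $\eps_\theta^z$ is trivial on the perfect group $S$, so it is inflated from some $\eta\in H^2(O,\mu)$. We use the structure of $\Out(S)$ given in \cite[Theorem 2.5.12]{GLS}, and $C$ denotes a cyclic group.

\begin{proposition}\label{prop:other}
If $\bG$ is not of type $\mathrm{A}$ and $\ell\ne p$, then $\Omega_c$ is good.
\end{proposition}

\begin{proof}
Let $\theta\in\Omega_c$. By Lemma~\ref{lem:bounded}, its orbit is good if $\eps_\theta^4=1$, or if $\eps_\theta^6=1$ and $3$ divides $|S|$. If $S$ is not of type $\mathrm{D}_n$, ${}^2\mathrm{D}_n$, $\mathrm{E}_6$ or ${}^2\mathrm{E}_6$, then $z\le2$ and $\Out(S)\le C_2\times C$. Lemma~\ref{lem:coh}(a) gives $\eta^2=1$, and so $\eps_\theta^4=1$.

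Let $S$ be of type $\mathrm{E}_6$ or ${}^2\mathrm{E}_6$. Then $z$ divides $3$ and $\Out(S)\le S_3\times C$. By Lemma~\ref{lem:coh}(a) we have $\eps_\theta^6=1$, except possibly when $z=3$ and the Sylow $3$-subgroup $Q/S$ of $O$ is not cyclic. In that case $Q$ is the semidirect product of the group of inner-diagonal automorphisms with a group $\langle F_1\rangle$ of field automorphisms. As in \cite{FR}, consider
\[\hat G=\{g\in\bG\mid g^{-1}F(g)\in\rZ(\bG)\}.\]
It contains $\bG^F$ with index $3$, it maps onto the inner-diagonal automorphisms with kernel $\rZ(\bG)=\rZ(\bG^F)$, and $F_1$ extends to it. Extend $\rho_\theta$ to a representation $\hat\rho$ of $\hat G$, and let $y\in E_\theta$ be a preimage of $F_1$ of the same order as $F_1$. The representations $y\hat\rho y^{-1}$ and $\hat\rho\circ F_1$ differ by a linear character of $\hat G/\bG^F$, whose values lie in $\mu_3=\hat\rho(\rZ(\bG))$. So $y$ normalises $\hat\rho(\hat G)$, and $\hat\rho(\hat G)\langle y\rangle$ maps onto $Q$ with kernel $\mu_3$. Thus the $3$-part of $\eps_\theta$ has order $3$, and again $\eps_\theta^6=1$.

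Finally let $S$ be of type $\mathrm{D}_n$ or ${}^2\mathrm{D}_n$ with $n\ge4$. Here $\Out(S)\le S_4\times C$, so Lemma~\ref{lem:coh}(b) deals with the characters with $z=1$. Let $\Omega'$ be the set of $\theta\in\Omega_c$ with $z>1$, and suppose that it is not empty. Then $\ell$ is odd, so $\ell$ is good for $\bG$ and does not divide $|\rZ(\bG)|$. By Geck's theorem \cite[Theorem A]{Ge2}, the union $\mathcal{E}(\bG^F,\ell')$ of the Lusztig series of $\ell'$-elements is a basic set for $\bG^F$. It is $(A\times\mG)$-stable, because it consists of the constituents of the characters $R_{\mathbf{T}}^{\bG}(\lambda)$ with $\lambda$ of $\ell'$-order.

Let $\mB$ be the set of its members which are non-trivial on $\rZ(\bG^F)$. Their restrictions to $\ell$-regular elements form a basis of $\Z\Omega'$. Triality fixes no non-trivial central character, so the stabiliser in $\Gamma/S$ of a point of $\mB$ or $\Omega'$ embeds in $D_8\times C_2\times C$. By Lemma~\ref{lem:count} with $\sigma=1$ and by $(*)$, the system $\Omega'$ is isomorphic to the good system $\mB$.
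\end{proof}

\section{Alternating, sporadic and exceptional covering groups}\label{sec:exc}

If $S$ is alternating, sporadic or the Tits group, let $\Omega_e=\Omega$. Otherwise let $\Omega_e=\Omega\setminus\Omega_c$. We keep the notation $\nu$, $z$, $O$ and $\eta$. For $\theta\in\Omega_e$, the action of $\Out(S)$ on the Schur multiplier (\cite{Atlas} and \cite[Table 6.3.1]{GLS}) gives the following.
\begin{enumerate}[label=(\roman*)]
\item The integer $z$ divides $12$, and the stabiliser of $\ker\nu$ in $\Out(S)$ is elementary abelian of order dividing $4$. If $z\ge4$, then $24$ divides $|S|$.
\item If $z=12$, then the stabiliser of $\nu$ in $\Out(S)$ is trivial.
\end{enumerate}
In (i), only six groups have $\Out(S)\not\le V_4$. For $L_3(4)$, $U_6(2)$, $O_8^+(2)$, ${}^2E_6(2)$ and ${}^2B_2(8)$, an outer automorphism of order $3$ acts without fixed points on the exceptional multiplier. For $U_4(3)$, the group $\Out(S)\cong D_8$ acts faithfully on $C_3\times C_3$. In (ii), $S$ is $M_{22}$, $L_3(4)$ or $U_4(3)$. The outer automorphism of $M_{22}$ inverts the $3$-part of the multiplier. In the other two cases, the only involution of $\Out(S)$ centralising $\rZ(\bG^F)$ is the central one, and it inverts the exceptional multiplier.

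\begin{proposition}\label{prop:exc}
The system $\Omega_e$ is good.
\end{proposition}

\begin{proof}
We treat each value of $z$ separately. By (i) and Lemma~\ref{lem:coh}(a) we have $\eps_\theta^{2z}=1$, so Lemma~\ref{lem:bounded} settles $z\le3$. In the other cases $\ell$ is odd. Lemma~\ref{lem:count} then applies for every $\sigma$, with $\mB=\Omega'$ the set of characters in $\Omega_e$ having the given value of $z$.

Let $z\in\{4,6\}$. If $\eta$ is inflated from $\Gamma_\theta/A_\theta$, then the orbit of $\theta$ is good by Lemma~\ref{lem:bounded}. This always happens if $|O|\le2$. Suppose that it does not happen. Since $-1$ does not fix $\nu$, (i) gives $|\Gamma_\nu/S|\le4$. So $\Gamma_\theta=\Gamma_\nu$, and we call this group $Q$. Let $\xi=\xi_Q(\theta)$ and choose $\tau\in\mG$ with $\tau\equiv1+z\bmod 2z$. Then $\nu^\tau=\nu$ and $\eps_\theta^\tau=\eps_\theta\eps_\theta^z$, so $\tau$ interchanges the distinct classes $\xi$ and $\xi^\tau$.

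By Lemma~\ref{lem:count}, there are equally many $Q$-fixed characters of these two classes. They all lie over $\nu$, so they have stabiliser $Q$ and lie in distinct $\Gamma$-orbits. We can therefore arrange their orbits in pairs, one of each class. Each pair is good by Lemma~\ref{lem:bounded} with $e=2z$.

Let $z=12$. We construct a $\Gamma$-equivariant involution $f$ of the characters in question which replaces $\nu$ by $\nu^5$. It is enough to do so for a fixed kernel $\ker\nu$, equivariantly for its elementary abelian stabiliser $\Delta\le\Gamma/S$. If some element of $\Delta$ maps $\nu$ to $\nu^5$, we take this element as $f$. Otherwise $\{\nu^{\pm1}\}$ and $\{\nu^{\pm5}\}$ are the two $\Delta$-orbits. By Lemma~\ref{lem:count}, each subgroup of $\Delta_\nu$ fixes equally many characters over $\nu$ and over $\nu^5$. So these two $\Delta_\nu$-sets are isomorphic, and an isomorphism together with its inverse extends to $f$.

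Now let $\sigma\in\mG_4$ act trivially if $\sigma\equiv1\bmod12$, and as $f$ otherwise. By (ii) we have $E_\theta=\mu\rho_\theta(X)$. The maps $\zeta\rho_\theta(x)\mapsto\zeta^\sigma\rho_{\sigma\theta}(x)$ are well defined and commute with $\Gamma$. They give an admissible $\mG$-system.
\end{proof}

Propositions~\ref{prop:A}, \ref{prop:def}, \ref{prop:other} and \ref{prop:exc} cover all simple groups.

\begin{theorem}\label{thm:simple}
For every non-abelian simple group, the system $\Omega$ is good.
\end{theorem}

We fix an admissible extension of $\Omega$ to $\mG$ for one $S$ in each isomorphism class.

\section{Arbitrary finite groups}\label{sec:general}

In this section $G$ and $H$ are free groups of finite rank, subgroups have finite index, and modules are finite dimensional over $\F$. Every module then has finite image, and every projective representation lifts to a linear one. This spares us the use of factor sets. We identify isomorphic modules.

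For an irreducible $G$-module $V$, let $\rZ(V)$ be the subgroup of $G$ acting by scalars. We put $\bar M=M\rZ(V)/\rZ(V)$ for $M\le G$, and $n(V)=|\bar G|$.

\subsection{Clifford decompositions}
Let $M\lhd G$. A \emph{decomposition of $V$ along $M$} is an expression
\[V=\Ind_T^G(U\otimes W),\]
where $M\le T\le G$, the $T$-modules $U$ and $W$ are irreducible, $U_M$ is irreducible, $M\le\rZ(W)$, and $T$ is the stabiliser of the unique irreducible constituent of $(U\otimes W)_M$. By Clifford theory, every such expression defines an irreducible module and every irreducible module has one. It is unique up to conjugation in $G$ and up to replacing $(U,W)$ by $(\lambda U,\lambda^{-1}W)$ with $\lambda$ linear. Note that $\rZ(V)\le\rZ(U)\cap\rZ(W)$. Hence $n(U)$ and $n(W)$ divide $n(V)$, and $n(W)<n(V)$ if $\bar M\ne1$. Decompositions along $M$ and along $M\rZ(V)$ are the same.

\begin{lemma}\label{lem:two}
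Let $M_1\le M_2$ be normal in $G$. There are decompositions $V=\Ind_{T_i}^G(U_i\otimes W_i)$ along $M_i$ and a module $Y$ for $T=T_1\cap T_2$ such that $T_2=M_2T$, and
\[U_2=\Ind_T^{T_2}\big((U_1)_T\otimes Y\big)\qquad\text{and}\qquad W_1=\Ind_T^{T_1}\big(Y\otimes(W_2)_T\big)\]
are decompositions along $M_1$ and $M_2\cap T_1$ respectively.
\end{lemma}

\begin{proof}
Choose the decomposition along $M_2$, and let $\theta_2$ be the $M_2$-constituent of $U_2\otimes W_2$. Decompose $U_2=\Ind_T^{T_2}(U\otimes Y)$ along $M_1$. As $U_2$ is irreducible on $M_2$, we have $T_2=M_2T$, and $Y$ is irreducible on $K=M_2\cap T$. In particular $(W_2)_T$ is irreducible.

Let $\theta_1$ be the $M_1$-constituent of $U\otimes Y\otimes W_2$ and let $T_1$ be its stabiliser in $G$. Since $M_1$ acts on $W_2$ by a $T_2$-invariant character, $T_1\cap T_2=T$, and so $K=M_2\cap T_1$. Lift the projective representation of $T_1$ attached to $\theta_1$ to a module $U_1$. After twisting $U$ and $Y$ we have $U=(U_1)_T$. Then $M_1$ acts on $Y\otimes W_2$ by a $T_1$-invariant linear character.

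Let $\gamma$ be the $K$-constituent of $Y\otimes W_2$. We have $\theta_2=\Ind_K^{M_2}((U_1)_K\otimes\gamma)$. So an element of $T_1$ fixing $\gamma$ fixes $\theta_2$, and lies in $T$. Therefore the second formula is a decomposition of an irreducible module $W_1$ along $K$. Finally, $V=\Ind_T^G(U_1\otimes Y\otimes W_2)=\Ind_{T_1}^G(U_1\otimes W_1)$.
\end{proof}

\subsection{Basic modules}
Call a finite group \emph{plain} if it is the direct product of an $\ell'$-group and of non-abelian simple groups of order divisible by $\ell$. Normal subgroups and quotients of plain groups are plain, and every finite group has a largest plain normal subgroup. Since $\mu$ has no $\ell$-torsion, $O_\ell(\bar G)=1$. Thus every minimal normal subgroup of $\bar G$ is plain.

We say that $V$ is \emph{basic on} $M\lhd G$ if $V_M$ is irreducible and $\bar M$ is plain. In this case the image of $M$ in $\GL(V)$ is a central product of an $\ell'$-group and of quasi-simple groups $X_1,\dots,X_s$ of order divisible by $\ell$. Accordingly
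\[V=D\otimes B,\qquad B=V_1\otimes\dots\otimes V_s,\]
where $D$ and $B$ are $G$-modules, the $\ell'$-group acts irreducibly on $D$, and $X_i$ acts irreducibly on $V_i$. The $X_i$ are all the components of the image of $G$ of order divisible by $\ell$, since any further one would centralise the image of $M$. So the pair $(D,B)$ does not depend on $M$, up to a twist $(\lambda D,\lambda^{-1}B)$. We let $\sigma\in\mG$ act on the two factors.

The module $D$ is irreducible on a normal $\ell'$-subgroup of its image. The character of that subgroup extends to an ordinary character of a central extension of the image. By \cite[Corollary 8.20]{N}, a linear twist of this extension lifts $D$. Hence the Galois conjugate of the Brauer character of $D$ is afforded by a module $D^\sigma$, which is irreducible on the same subgroup.

For $B$, identify each linear group $X_i\le\GL(V_i)$ with the image of some $\rho_{\theta_i}$, where $\theta_i$ lies in the system $\Omega$ of the relevant simple group. We use the same character for isomorphic linear groups. The normaliser $\mN$ of $X_1\cdots X_s$ in $\GL(B)$ consists of the maps $(g_1\otimes\dots\otimes g_s)w$, where $g_i\in E_{\theta_i}$ and $w$ permutes factors with equal $\theta_i$. The $g_i$ are unique up to scalars with product $1$. So
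\begin{equation}\label{eq:wreath}
(g_1\otimes\dots\otimes g_s)w\longmapsto(\sigma(g_1)\otimes\dots\otimes\sigma(g_s))w
\end{equation}
is an isomorphism from $\mN$ onto the corresponding group for the characters $\sigma\theta_i$, and it induces $\sigma$ on scalars. Composing it with $G\to\mN$ defines a module $B^\s$. Other identifications differ by elements of $\mN$ and by automorphisms of the simple groups. These commute with $\sigma$, so $B^\s$ is well defined. We put
\[V^\s=D^\sigma\otimes B^\s.\]
This module is again basic on $M$. The following properties hold on each of the two factors, and hence for all basic modules.
\begin{enumerate}[label=(P\arabic*)]
\item $V^\s$ is irreducible and $\rZ(V^\s)=\rZ(V)$. If this group acts on $V$ by $\nu$, then it acts on $V^\s$ by $\nu^\sigma$.
\item $V\mapsto V^\s$ is an action of $\mG$, with $V^{[-1]}=V^*$ and $(\lambda V)^\s=\lambda^\sigma V^\s$ for linear $\lambda$.
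\item If $f:H\to G$ is a homomorphism with $f(H)\rZ(V)=G$, then $(f^*V)^\s=f^*(V^\s)$.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Let $V$ be basic on $M$.
\begin{enumerate}
\item If $M\le T\le G$, then $(V_T)^\s=(V^\s)_T$.
\item If $V=\Ind_T^G(U\otimes W)$ is a decomposition along $M_1\lhd G$, where $M_1\le M$, then $U$ and $W$ are basic and $V^\s=\Ind_T^G(U^\s\otimes W^\s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $V_T$ has the same factors and the same groups $X_i$ as $V$.

For (b), write $\bar M=\bar R\times\bar L_1\times\bar L_2$ and $\bar M_1=\bar R_1\times\bar L_1$. Here $\bar R_1\le\bar R$ are $\ell'$-groups, the $\bar L_i$ are products of simple groups of order divisible by $\ell$, and all these groups are normal in $\bar G$. Correspondingly $B=B_1\otimes B_2$, and $B^\s=B_1^\s\otimes B_2^\s$ by \eqref{eq:wreath}. Decompose $D=\Ind_T^G(D_1\otimes D_2)$ along $R_1$. Then $L_1L_2\le\rZ(D)\le T$, and $D_2$ is irreducible on $R\cap T$. So we may take $U=D_1\otimes(B_1)_T$ and $W=D_2\otimes(B_2)_T$, and both are basic. The formula follows from (a) and from $D^\sigma=\Ind_T^G(D_1^\sigma\otimes D_2^\sigma)$.
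\end{proof}

\subsection{The general construction}

\begin{proposition}\label{prop:constr}
The operation $V\mapsto V^\s$ extends to all irreducible modules so that \textup{(P1)--(P3)} hold. If the image of $G$ is $\ell$-solvable, it is Galois conjugation of Brauer characters.
\end{proposition}

\begin{proof}
We use induction on $n(V)$. If $n(V)=1$, then $V$ is basic. Otherwise let $M$ be the preimage of the largest plain normal subgroup of $\bar G$, and decompose $V=\Ind_T^G(U\otimes W)$ along $M$. Then $U$ is basic on $M$ and $n(W)<n(V)$. Define
\begin{equation}\label{eq:def}
V^\s=\Ind_T^G(U^\s\otimes W^\s).
\end{equation}
By (P2) and (P3) for $U$ and $W$, this does not depend on the chosen decomposition along $M$. It agrees with the earlier definition if $V$ is basic.

Let $\theta$ be the $M$-constituent of $U\otimes W$. By Lemma~\ref{lem:basic}(a), (P1) and (P2), the $M$-constituent of $U^\s\otimes W^\s$ is $\theta^\s$. Its stabiliser is $T$, because $\sigma$ permutes the basic $M$-modules and commutes with automorphisms. So \eqref{eq:def} is a decomposition along $M$, and $V^\s$ is irreducible.

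A normal subgroup of $G$ acts on $V$ by a linear character $\nu$ if and only if it lies in $\rZ(U)\cap\rZ(W)$, it acts on $U\otimes W$ by $\nu$, and $\nu$ is $G$-invariant. The same applies to \eqref{eq:def}, which proves (P1). In particular $V$ and $V^\s$ give the same group $M$, so (P2) is inherited from $U$ and $W$. In (P3), the decomposition of $V$ pulls back to the one defining $(f^*V)^\s$, and we apply (P3) to $U$ and $W$. If the image of $G$ is $\ell$-solvable, then no groups $X_i$ occur, and the last assertion follows by induction.
\end{proof}

\begin{proposition}\label{prop:indep}
Formula \eqref{eq:def} holds for the decompositions of $V$ along every normal subgroup $M$. Moreover, if $N\lhd G$ and $V_N$ is irreducible, then $(V_N)^\s=(V^\s)_N$.
\end{proposition}

\begin{proof}
Write $V^M$ for the right-hand side of \eqref{eq:def}, computed from a decomposition along $M$. By (P2) and (P3) it depends only on $V$ and $M$. If $\bar M=1$, then $T=G$ and $U$ is linear, so $V^M=V^\s$. We prove $V^M=V^\s$ in general by induction on $n(V)$, and may assume that all normal subgroups considered contain $\rZ(V)$.

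Suppose that $M_1\le M_2$ are normal in $G$ and that $\bar M_1\ne1$ is plain. Take the decompositions of Lemma~\ref{lem:two}. The action of $\sigma$ commutes with restriction to $T$ for $U_1$, by Lemma~\ref{lem:basic}(a), and for $W_2$, by (P3). Since $n(W_1)<n(V)$, induction gives $W_1^\s=\Ind_T^{T_1}(Y^\s\otimes W_2^\s)$. Therefore
\[V^{M_1}=\Ind_T^G\big(U_1^\s\otimes Y^\s\otimes W_2^\s\big)=\Ind_{T_2}^G\big(U_2^{M_1}\otimes W_2^\s\big).\]
We conclude that
\begin{equation}\label{eq:compare}
U_2^{M_1}=U_2^\s\quad\Longrightarrow\quad V^{M_1}=V^{M_2}.
\end{equation}

First let $\bar M_2$ be the largest plain normal subgroup of $\bar G$. Then $U_2$ is basic on $M_2$, so the hypothesis of \eqref{eq:compare} holds by Lemma~\ref{lem:basic}(b). Thus $V^{M_1}=V^{M_2}=V^\s$. This proves the formula along normal subgroups with plain image, for all modules $V'$ with $n(V')\le n(V)$.

Now let $M_2=M$ be arbitrary with $\bar M\ne1$, and let $\bar M_1\le\bar M$ be minimal normal in $\bar G$. As $n(U_2)\le n(V)$, the case just proved gives the hypothesis of \eqref{eq:compare}. Hence $V^M=V^{M_1}=V^\s$.

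For the second assertion we again use induction on $n(V)$. By (P3) we may assume that $\rZ(V)\le N$. If equality holds, then $V$ is linear and there is nothing to prove. Otherwise choose $M\le N$, normal in $G$, with $\bar M$ minimal normal in $\bar G$, and decompose $V=\Ind_T^G(U\otimes W)$ along $M$. Then $G=NT$, the module $W$ is irreducible on $N\cap T$, and $V_N=\Ind_{N\cap T}^N(U\otimes W)$ is a decomposition along $M$. The action commutes with restriction to $N\cap T$ for $U$, by Lemma~\ref{lem:basic}(a), and for $W$, by induction. Applying \eqref{eq:def} to $V$ and to $V_N$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:level}
Let $n$ be a common multiple of $n(V)$ and of the exponent of the image of $G$ in $\GL(V)$. Then $V^\s=V$ for all $\sigma\in\mG_n$.
\end{proposition}

\begin{proof}
We use induction on $n(V)$, the linear case being clear. Take the decomposition which defines $V^\s$, and write $U=D\otimes B$. A projective representation of a finite group lifts to a Schur cover. By Lemma~\ref{lem:exp} we may therefore twist $D$ and $B$, and compensate in $W$, so that the exponents of their images divide $n(D)$ and $n(B)$. These numbers divide $n$. The exponent of the image of $T$ in $\GL(W)$ then divides $n$ as well. So $W^\s=W$ by induction, and clearly $D^\sigma=D$.

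It remains to consider $B$. By admissibility $\sigma$ fixes every $\theta_i$, so \eqref{eq:wreath} is an automorphism of $\mN$. It is trivial on $\mN/\mu$, and hence its fixed points form a normal subgroup. We show that this subgroup contains each element $h$ of the image of $T$.

After conjugation in $\mN$, we have $h=\zeta h_0$ with $\zeta\in\mu$, where $h_0$ is a tensor product of maps $(g\otimes1\otimes\dots\otimes1)w$, one for each cycle $w$ of $h$ on the factors. We are free to rescale each $g$. Let $c$ be the length of $w$, let $S$ be the corresponding simple group, and let $t$ be the order of $g$ in $\Out(S)$. Then $ct$ divides the order of $h$ modulo $\mu X_1\cdots X_s$. So $ct|S|$ divides $n(B)$, and hence $n$. By admissibility we can choose $g$ fixed by $\sigma$, with $g^{t|S|}=1$. Then $h_0$ is fixed by $\sigma$ and $h_0^n=1$. Since $h^n=1$, we get $\zeta^n=1$, and so $h$ is fixed. Thus $B^\s=B$.
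\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be finite and $\chi\in\IBr(G)$. Inflate a module affording $\chi$ to a module $V$ for a free group of finite rank mapping onto $G$. By (P1), the kernel of this map acts trivially on $V^\s$. We let $\chi^\s$ be the Brauer character of $G$ afforded by $V^\s$. Any two such free groups are quotients of a third, compatibly with the maps to $G$. So (P3) shows that $\chi^\s$ is well defined and that the action commutes with inflation. The rest of (a) is Proposition~\ref{prop:level} with $n=|G|$, and (b) follows from Proposition~\ref{prop:constr}.

Suppose that $\chi$ lies over $\theta$. Decompose $V=\Ind_T(U\otimes W)$ along the preimage of $N$, so that $U\otimes W$ affords the Clifford correspondent $\psi\in\IBr(G_\theta\mid\theta)$. By Proposition~\ref{prop:indep}, (P1) and (P2), the module $U^\s\otimes W^\s$ affords $\psi^\s$, lies over $\theta^\s$, and induces to $V^\s$. Moreover $\chi^\s$ extends $\theta^\s$ if $\chi$ extends $\theta$. Using $\sigma^{-1}$ for the converses, we obtain (c) and the first formula in (d). In the second formula, the product $\chi\beta$ is itself a decomposition along the preimage of $N$, so Proposition~\ref{prop:indep} applies again.
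\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m\mapsto f_m$ be the action of $(\Z/|N|\Z)^\times$ on $\IBr(N)$ given by Theorem A. It commutes with $\Aut(N)$, and $f_{-1}$ is complex conjugation. Let $\pi$ be the set of prime divisors of $|N|$, and let $\mu_\pi$ be the $\pi$-part of $\mu$. Given $m$, choose $\sigma\in\mG$ which raises all roots of unity of $\pi$-order to the $m$th power. Let $\theta\in\IBr(N)$ be afforded by $\rho$. Then $f_m(\theta)=\theta^\s$, and we may assume that $G=G_\theta$.

We first find a projective representation $\mP$ whose factor set and scalars lie in $\mu_\pi$. Let $E$ be the group of pairs $(a,g)\in\Aut(N)_\theta\times\GL_{\theta(1)}(\F)$ with $g\rho g^{-1}=\rho\circ a$, and let $N_0=\{(\ad x,\rho(x))\mid x\in N\}$. We claim that the central extension $E/\mu_\pi N_0$ of $\Out(N)_\theta$ by $\mu/\mu_\pi$ splits. It suffices to check this on Sylow $r$-subgroups for $r\notin\pi\cup\{\ell\}$. So we must show that $\theta$ extends to $N\rtimes R$, where $R$ is a Sylow $r$-subgroup of $\Aut(N)_\theta$.

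This is known, and the following argument is as in \cite[Section 3]{FW}. The generalised character $x\mapsto\theta(x_{\ell'})$ is $R$-invariant, and its coefficients $a_\chi$ satisfy $\sum_\chi a_\chi d_{\chi\theta}=1$. Hence $r\nmid d_{\chi\theta}$ for some $R$-invariant $\chi\in\Irr(N)$. By coprimality $\chi$ extends to $N\rtimes R$. Some modular constituent of the extension contains $\theta$ with multiplicity prime to $r$. This multiplicity is a power of $r$, so it is $1$, which proves the claim.

Thus there is a subgroup $N_0\le E^0\le E$ with $\mu E^0=E$ and $\mu\cap E^0=\mu_\pi$. Choosing its matrices from $E^0$, we obtain a projective representation $\mP$ of $G$ associated to $\theta$ whose factor set $\alpha$ and whose scalars on $\mathrm{C}_G(N)$ lie in $\mu_\pi$.

Let $Z\le\mu_\pi$ be generated by the values of $\alpha$, and put $\hat G=\{(g,\zeta\mP(g))\mid g\in G,\ \zeta\in Z\}$. This finite group contains $N$ as a normal subgroup via $x\mapsto(x,\rho(x))$. The second projection affords an extension $\varphi\in\IBr(\hat G)$ of $\theta$. The preimage of $\mathrm{C}_G(N)$ is normal in $\hat G$ and acts by a $\hat G$-invariant linear character $\nu$ with values in $\mu_\pi$.

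By Theorem A, $\varphi^\s$ extends $f_m(\theta)$ and lies over $\nu^\s=\nu^\sigma=\nu^m$. Let $\mathcal{R}$ afford $\varphi^\s$ and put $\mP'(g)=\mathcal{R}(g,\mP(g))$. Then $\mP'$ is a projective representation of $G$ associated to $f_m(\theta)$. Its factor set is $\alpha^m$, and its scalars on $\mathrm{C}_G(N)$ are the $m$th powers of those of $\mP$. This verifies Definition~\ref{def:fake}.
\end{proof}

\end{document}
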